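# Gaussian approximation and leadership in the mean-field multi-factorial innovation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Indian-buffet-type model with mean-field interaction of Aletti, Crimaldi and Ghiglietti, with discount $\beta$, reinforcement weight $w$ and interaction intensity $\iota$. Its Gaussian fluctuations were known for the averaged quantities when $\beta<w$, and for a single feature in part of the low-interaction regime. We determine them for all values of the parameters. We do so through almost sure Gaussian approximations, which give both stable central limit theorems and laws of the iterated logarithm.

Two new transitions appear. First, the fluctuations of different features are conditionally independent in one region and asymptotically identical in another. Second, one feature eventually stays the most popular if and only if $\iota<\min\{1,(w+\beta)/(2w)\}$. Hence a permanent leader can coexist with synchronization. For $0<\beta<w$ and $\iota>0$, we also show that the empirical law of the normalized popularities converges to a generalized Pareto distribution.

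## 1. Introduction

In a feature-allocation process, each agent displays some features seen before and some new ones. The basic example is the Indian buffet process [GG], where agents are customers and features are dishes. A power-law version was introduced in [TG], and central limit theorems (CLTs) for a weighted extension were proved in [BCPR].

Aletti, Crimaldi and Ghiglietti [ACG] proposed a model in which a dish is chosen according to a mixture of its own popularity and the average popularity. They found the first-order behavior for all parameters, with a synchronization transition at $\iota=\beta/w$. Their CLTs require $\beta<w$ for the averaged quantities. For the popularity of a single dish they require
$$\iota=0\quad\text{or}\quad 0<\iota<\min\{\beta/w,\;3\beta/w-1,\;1\}.\tag{1.1}$$
This excludes every regime with synchronization, and it excludes every $\iota>0$ when $\beta\le w/3$. We know of no later result on this model.

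We remove all these restrictions. We also strengthen the CLTs to almost sure approximations by explicit Gaussian processes run at random clocks. The bound $3\beta/w-1$ in (1.1) turns out to be sharp: beyond it, in the low-interaction regime, the dominant noise comes from the arrival of new dishes. Finally, we obtain the rate of synchronization, the exact condition for a permanent leader, and the popularity profile of the dishes.

Several ideas come from earlier work. Gaussian approximation through Skorokhod embedding was developed for urns in [BHZ, Z], and for the elephant random walk in [CGS]. For $p<1/2$, the process $G_p$ below is the noise reinforced Brownian motion of [Be]. A change of behavior at exponent $1/2$ is classical for urns [F1]; see [KT] for Gaussian fluctuations beyond it. Persistence of a leader was related to summable variances, for preferential attachment graphs, in [DM, BB]. Such graphs with a decaying arrival rate are studied in [ARS]. These results do not cover the present model, in which a growing number of components is driven by a ratio of two random processes.

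Section 2 gives the notation, the model and an overview. Section 3 contains the Brownian construction and first estimates. Section 4 treats the averaged quantities, Section 5 the dish-specific ones, and Section 6 has final remarks. The appendices collect general lemmas, technical results on the model, and the classical theorems we use. Our proofs do not rely on the theorems of [ACG].

## 2. Notation, Model, and Overview of the Results

### 2.1. Notation

The symbols $O$ and $o$ are meant almost surely, with possibly random constants. We write $O(v_t^{r+})$ for a quantity that is $O(v_t^{r+\epsilon})$ for every $\epsilon>0$. We write $O(v_t^{r-})$ for one that is $O(v_t^{r-\epsilon})$ for some $\epsilon>0$. Stable convergence to a fixed law means convergence to that law under $P(\cdot\mid E)$, for every event $E$ with $P(E)>0$.

Sequences defined by the model are extended to real $t\ge1$ by $x_t=x_{\lfloor t\rfloor}$. For a locally bounded measurable function $x$ and $d\ge0$, set
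$$Ix(t)=\int_1^t x(s)\frac{ds}{s},\qquad \mathcal A_dx=x-d\,Ix.$$
For $\theta>0$ we have $\ln(1+1/n)-1/(\theta+n)=O(n^{-2})$. Therefore
$$\sum_{1\le n<\lfloor t\rfloor}\frac{x_n}{\theta+n}-Ix(t)=\begin{cases}O(t^{0+})&\text{if }x_t=O(t^{1+}),\\ O(1)&\text{if }x_t=O(t^{1-}).\end{cases}\tag{2.1}$$

Given a standard Brownian motion $B$, $p\ge0$ and $q>0$, define for $u>0$
$$G_p(u)=u^p\int_\bullet^u v^{-p}\,dB(v),\qquad J_q(u)=u^{2-q}\int_\bullet^u v^{q-3}B(v)\,dv.$$
For $G_p$, the lower limit is $0$, $1$ or $\infty$ according as $p<\frac12$, $p=\frac12$ or $p>\frac12$. For $J_q$, it is $0$, $1$ or $\infty$ according as $q>\frac32$, $q=\frac32$ or $q<\frac32$. Thus $G_0=B$, and
$$G_p(u)=B(u)+p\int_1^uG_p(v)\frac{dv}v+\text{const},\qquad uJ_q'(u)=(2-q)J_q(u)+B(u).\tag{2.2}$$
Integration by parts gives
$$J_{3/2}(u)=2G_{1/2}(u)-2B(u)+2B(1)\sqrt u.\tag{2.3}$$
For $u>1$, the variances of $G_p(u)$ and $J_q(u)$ are
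$$\phi_p(u)=\begin{cases}\dfrac u{|1-2p|}&p\ne\frac12,\\[2mm] u\ln u&p=\frac12,\end{cases}\qquad
\psi_q(u)=\begin{cases}\dfrac{2u}{(2-q)(3-2q)}&q<\frac32,\\[2mm] 4u\ln u&q=\frac32,\\[1mm] \dfrac{2u}{(q-1)(2q-3)}&q>\frac32,\end{cases}$$
except that $\psi_{3/2}$ is only asymptotically equivalent to the variance. We call $G_{1/2}$ and $J_{3/2}$ *resonant*.

### 2.2. The model

The parameters are $\alpha,\theta>0$, $w\in(0,1]$ and $\beta,\iota\in[0,1]$. Dishes are numbered in order of appearance, and $\tau_j$ is the time at which dish $j$ appears. After $t$ customers there are $D_t$ dishes, and dish $j$ has been tried by $K_{t,j}$ customers. Put
$$H_t=\sum_{j\le D_t}K_{t,j},\qquad \overline K_t=H_t/D_t\qquad(\overline K_t=0\text{ if }D_t=0).$$
Given the past $\mathcal F_t$, customer $t+1$ tries each dish $j\le D_t$ independently, with probability
$$P_{t,j}=\frac{(1-\iota)wK_{t,j}+\iota w\overline K_t}{\theta+t}.\tag{2.4}$$
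Let $X_{t+1,j}$ be the indicator of this choice. The customer also tries an independent Poisson number of new dishes, with mean $\lambda_t=\alpha(t+1)^{\beta-1}$. We start from $D_0=0$.

The mean number of dishes per customer, the predictive mean and the mean inclusion probability are
$$\overline T_t=\frac{H_t}t,\qquad Z_t=\frac{wH_t}{\theta+t}+\lambda_t,\qquad \overline P_t=\frac{w\overline K_t}{\theta+t}.\tag{2.5}$$
Throughout, we use the exponents
$$\delta=(1-\iota)w,\quad \gamma=w-\beta,\quad \kappa=w-\tfrac32\beta,\quad a=\max\{\delta,\gamma\},\quad m=\max\{w,\beta\}.$$
If $\beta>0$, we set $\ell=\alpha/\beta$, $q=\iota w/\beta$ and $u_t=\ell t^\beta$. If $\beta=0$, we set $u_t=\alpha\ln t$.

### 2.3. Overview of the Results

The richest case is $0<\beta<w$ with $\iota>0$. Besides the term generated by the growth of $\overline K_t$, the popularity $K_{t,j}$ has three components. Up to logarithms, they are:

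- a memory of the early history, of order $t^\delta$;
- an individual noise, of order $t^{a/2}$;
- a noise common to all dishes, due to $D_t$, of order $t^\kappa$.

Table 1 shows which noise dominates. Only its first row is covered by (1.1).

**Table 1.** Gaussian fluctuations of $K_{t,j}$ for $x=\beta/w\in(0,1)$ and $\iota>0$.

| $x$ | $\iota$ | Order | Dominant noise |
|---|---|---|---|
| any | $\iota<\min\{x,3x-1\}$ | $t^{\delta/2}$ | individual |
| $x<1/2$ | $\iota=3x-1$ | $t^\kappa$ | both |
| $x<1/2$ | $\iota>3x-1$ | $t^\kappa$, times $\sqrt{\ln t}$ if $\iota=3x/2$ | common |
| $x\ge1/2$ | $\iota=x$ | $\sqrt{t^\gamma\ln t}$ | individual |
| $x=1/2$ | $\iota>x$ | $t^{w/4}$, times $\sqrt{\ln t}$ if $\iota=3/4$ | both |
| $x>1/2$ | $\iota>x$ | $t^{\gamma/2}$, times $\sqrt{\ln t}$ if $\iota=(1+x)/2$ | individual |

Theorem 5.1 gives the constants and treats all the remaining parameters. The common noise cancels in the difference of two popularities. Leadership therefore depends on whether $\delta>a/2$ (Theorem 5.2). For the averaged quantities, a new transition occurs at $w=\beta/2$ (Theorem 4.1).

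## 3. Preliminaries

For $j\ge1$, with sums over $\tau_j\le n<t$, set
$$A_{t,j}=\sum_n P_{n,j},\qquad M_{t,j}=\sum_n(X_{n+1,j}-P_{n,j}),\qquad V_{t,j}=\sum_nP_{n,j}(1-P_{n,j}).$$
The index $*$ in place of $j$ denotes the sum over $j\ge1$. Set also $V_{t,0}=E[D_t]=u_t+O(1)$ and $M_{t,0}=D_t-E[D_t]$. In each case $M$ is a square-integrable martingale with predictable variation $V$. We have
$$K_{t,j}=1+A_{t,j}+M_{t,j}\quad(t\ge\tau_j),\qquad H_t=D_t+A_{t,*}+M_{t,*}.\tag{3.1}$$
We write $S_t=\sum_{j\le D_t}P_{t,j}=wH_t/(\theta+t)$ and $R_t=\sum_{j\le D_t}P_{t,j}^2$.

Every $\tau_j$ is finite, because $\sum_t\lambda_t=\infty$. For $t\ge\tau_j$ we have $w/(\theta+t)\le P_{t,j}\le t/(\theta+t)$. Hence all the processes $A$ and $V$ tend to infinity.

### 3.1. Brownian construction

**Lemma 3.1.** *The model can be realized together with independent standard Brownian motions $B_0,B_1,\dots$, and a standard Brownian motion $B_*$ independent of $B_0$, so that for each $j\in\{*,0,1,\dots\}$*
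$$M_{t,j}=B_j(\sigma_{t,j}),\qquad \sigma_{t,j}=V_{t,j}+O(V_{t,j}^{2/3}).$$

*Proof.* Start all clocks at zero. At step $t+1$, for each $1\le j\le D_t$, run $B_j$ from time $\sigma_{t,j}$ until its increment leaves $(-P_{t,j},1-P_{t,j})$. Put $X_{t+1,j}=1$ if it leaves at the top, and $X_{t+1,j}=0$ otherwise. Run $B_0$ from $\sigma_{t,0}$ for a stopping time that embeds the centered Poisson law of parameter $\lambda_t$, as in (C3). This defines the number of new dishes.

Let $\mathcal F_t$ be generated by the pieces of paths used up to step $t$. By the strong Markov property, the unused parts are independent Brownian motions, independent of $\mathcal F_t$. So the model has the right law.

Put $\sigma_{t,*}=\sum_{j\ge1}\sigma_{t,j}$. By (C3), conditional independence and $\lambda_t\le\alpha$, each $\sigma_{t,j}-V_{t,j}$ is a martingale with predictable variation at most $CV_{t,j}$. The estimate follows from (C1).

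Define $B_*$ by concatenating the pieces of $B_1,B_2,\dots$ in lexicographic order of $(t,j)$. Given $B_0$, each piece is a fresh Brownian motion stopped at a finite stopping time, and the total length is infinite. Hence $B_*$ is a standard Brownian motion conditionally on $B_0$. ∎

We work on this space from now on. The process $G_p^{(j)}$ is built from $B_j$, and $J_q$ is built from $B_0$. The CLTs and laws of the iterated logarithm for the observables involve only the trajectory of the model, so they hold on any space that carries it.

### 3.2. First estimates for $D_t$, $H_t$ and $\overline K_t$

Lemma 3.1 and (C4) give
$$D_t=u_t+B_0(u_t)+O(u_t^{1/2-}).\tag{3.2}$$
Let $h_t^0=\alpha t^\beta/(\beta-w)$ if $w\neq\beta$, and $h^0_t=\alpha t^w\ln t$ if $w=\beta$. In all cases $\mathcal A_wh^0=u+\text{const}$.

**Lemma 3.2.** *There is a real random variable $W$ such that*
$$H_t=h_t+O(t^{m/2+}),\qquad\text{where } h_t=h_t^0+Wt^w.$$
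*We take $W=0$ if $w\le\beta/2$. If $w>\beta$, then $W>0$ a.s.*

*Proof.* By (C1), $M_{t,*}=O(A_{t,*}^{1/2+})$. So (3.1) yields
$$A_{t+1,*}-A_{t,*}=(w+o(1))\,(A_{t,*}+D_t)/t.$$
Iterating, we get $A_{t,*}=O(t^{m+})$ and $\liminf_t\ln A_{t,*}/\ln t\ge w$. The same bounds then hold for $H_t$. By (3.1) and (2.1),
$$\mathcal A_w(H-h^0)(t)=M_{t,*}+M_{t,0}+O(t^{0+}).\tag{3.3}$$
The right side is $O(t^{m/2+})$, and Lemma A.1 gives the expansion. If $w>\beta$, then $W\ge0$. Moreover, $W=0$ would imply $H_t=O(t^{w-})$, against the lower bound. ∎

For $w>\beta$, our $W$ is the variable $Z^*_\infty/w$ of [ACG]. Dividing the expansion of $H_t$ by (3.2), we obtain
$$\overline K_t=\begin{cases}Wt^w\big[u_t^{-1}-u_t^{-2}B_0(u_t)+O(u_t^{-3/2-})\big]+O(1)&w>\beta,\\ w\ln t+W/\ell+O(t^{0-})&w=\beta,\\ \beta/(\beta-w)+O(t^{0-})&w<\beta.\end{cases}\tag{3.4}$$
In the first line we used $h^0_t/D_t=O(1)$ and $w/2-\beta<\kappa$.

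## 4. Asymptotic behavior of $\overline T_t$, $\overline P_t$ and $\overline K_t$

By (2.5), it suffices to study $H_t$ and $\overline K_t$. In (3.3), the noise from new dishes is negligible when $w\ge\beta$. When $w<\beta$, the two noises have the same order.

### 4.1. Statement of the results

In this section $p=w/m$. Define
$$v_{t,*}=\begin{cases}Wt^w&w>\beta,\ \delta<1,\\ (W-R_\infty)\,t&w>\beta,\ \delta=1,\\ \alpha t^w\ln t&w=\beta,\\ \frac{w}{\beta-w}\,u_t&w<\beta,\end{cases}\qquad s_t^2=\phi_p(v_{t,*})+\mathbf 1_{\{w<\beta\}}\phi_p(u_t).$$
Here $R_\infty=\lim_tR_t<W$ is given by Lemma B.2.

**Theorem 4.1 (Averaged quantities).** *For all values of the parameters,*
$$t\,\overline T_t=h_t+G^{(*)}_p(v_{t,*})+\mathbf 1_{\{w<\beta\}}G_p^{(0)}(u_t)+o(s_t)\quad\text{a.s.}$$
*Moreover,*
$$\frac{t\overline T_t-h_t}{s_t}\xrightarrow{\text{stably}}\mathcal N(0,1),\qquad \limsup_t\ \pm\frac{t\overline T_t-h_t}{s_t\sqrt{2L_t}}=1\quad\text{a.s.},$$
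*where $L_t=\ln\ln\ln t$ if $w=\beta/2$, and $L_t=\ln\ln t$ otherwise.*

Explicitly, $s_t^2=v_{t,*}$ for $w\ge\beta$, and $s_t^2\sim2\alpha t^\beta\ln t$ for $w=\beta/2$. For the other values $w<\beta$,
$$s_t^2=\frac{\alpha\beta\,t^\beta}{(\beta-w)|\beta-2w|}.$$
For $w>\beta$, the stable CLT is the one in [ACG, Corollary 4.4], which also treats $\overline K_t$ and $\overline P_t$ in that case. The next result covers the other cases.

**Corollary 4.2.** *If $w\le\beta$, then $(\overline K_t-h_t/u_t)/\bar s_t\to\mathcal N(0,1)$ stably, where*
$$\bar s_t^2=\frac{w^2\ln^2t}{u_t}\quad\text{if }w=\beta,\qquad \bar s_t^2=\frac p{(1-p)^2}\frac{\phi_p(u_t)}{u_t^2}\quad\text{if }w<\beta.$$

### 4.2. Proofs

*Proof of Theorem 4.1.* Lemmas 3.1 and 3.2 give
$$\sigma_{t,*}=h_t-u_t-\sum_{n<t}R_n+O(t^{m-}).$$
We check that Lemma A.2 applies to $\sigma_{t,*}$ and $v_{t,*}$, with $d=w$ and $r=m$.

Suppose $a<1$. By Lemma B.1, $R_n\le S_n\max_jP_{n,j}=O(n^{m+a-2+})$, so $\sum_{n<t}R_n=O(t^{m-})$. Then condition (i) of Lemma A.2 holds if $w\ne\beta$, and condition (ii) holds if $w=\beta$.

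Suppose $a=1$, so that $w=p=1$. If $\delta=1$, Lemma B.2 gives $R_n=R_\infty+O(n^{-1/4})$. Otherwise $\beta=0$ and $\iota>0$, and Lemma B.1 gives $R_n=O(1/\ln n)$. In both cases condition (ii) holds.

If $\beta>0$, condition (i) also holds for $\sigma_{t,0}$ and $u_t$, with $r=\beta$. We invert (3.3) term by term, using Lemmas A.1 and A.2:
$$H_t=h^0_t+ct^w+G_p^{(*)}(v_{t,*})+G^{(0)}_{w/\beta}(u_t)+o(\sqrt{v_{t,*}}).$$
If $\beta=0$, the term $G^{(0)}$ is absent, since $M_{t,0}=O(t^{0+})$. If $w\ge\beta>0$, this term is $O(\sqrt{u_t\ln\ln t})=o(s_t)$ by Lemma A.3(b). If $w>\beta/2$, comparison with Lemma 3.2 gives $c=W$. If $w\le\beta/2$, then $ct^w=o(s_t)$.

This proves the approximation, and Lemma A.3 gives the two limit theorems. Restricting to integer $t$ does not change the upper limits, because $h_t-h_{\lfloor t\rfloor}=o(s_t)$. ∎

*Proof of Corollary 4.2.* Write
$$D_t\,(\overline K_t-h_t/u_t)=(H_t-h_t)-(h_t/u_t)(D_t-u_t).$$
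If $w=\beta$, then $h_t/u_t\sim w\ln t$. The second term dominates, and (3.2) gives the claim.

If $w<\beta$, then $h_t/u_t\to1/(1-p)$. Up to an error that is negligible in probability, the right side equals
$$G_p^{(*)}\Big(\frac{p\,u_t}{1-p}\Big)+G_p^{(0)}(u_t)-\frac{B_0(u_t)}{1-p}.$$
The covariance of $G_p^{(0)}(u)$ and $B_0(u)$ is $u/(1-p)$ for $p<\frac12$, is $O(u)$ for $p=\frac12$, and is zero for $p>\frac12$. So this Gaussian variable has variance asymptotic to $p\,\phi_p(u_t)/(1-p)^2$. After normalization, its covariance with each fixed value of $B_0$ or $B_*$ tends to zero. The convergence is therefore stable, as in the proof of Lemma A.3(a). ∎

## 5. Asymptotic behavior of $P_{t,j}$ and $K_{t,j}$

We state the results for $K_{t,j}$; expansions for $P_{t,j}$ follow from (2.4) and (3.4). Write $K_j$ for the function $t\mapsto K_{t,j}$. By (3.1) and (2.1),
$$\mathcal A_\delta K_j(t)=\iota w\,I\overline K(t)+B_j(\sigma_{t,j})+O(t^{0+}).\tag{5.1}$$
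By Lemma B.1, the error is $O(1)$ when $a<1$. The first term on the right carries the common noise, and the second is the individual noise.

### 5.1. Statement of the results

In this section $p=\delta/a$, with $p=0$ if $a=0$. The following four cases cover all parameters. In each we define a centering $\mu_{t,j}$, a clock $v_{t,j}$, and a common noise $\widehat\Gamma_t$ with scale $\hat s_t$. The random variables $\xi_j$ are provided by Theorem 5.1.

**Case (I): $0<\beta<w$ and $\iota>0$.** Let $\nu=\max\{a/2,\kappa\}$ and
$$f_t=\begin{cases}\frac q{q-1}\frac W\ell\,t^\gamma&q\ne1,\\[1mm] \beta\frac W\ell\,t^\gamma\ln t&q=1,\end{cases}\qquad \mu_{t,j}=f_t+\mathbf 1_{\{\delta>\nu\}}\xi_jt^\delta,\qquad v_{t,j}=\begin{cases}\xi_jt^\delta&q<1,\\ f_t&q\ge1,\end{cases}$$
$$\widehat\Gamma_t=-qWt^wu_t^{-2}J_q(u_t),\qquad \hat s_t=qWt^wu_t^{-2}\sqrt{\psi_q(u_t)}.$$

**Case (II): $\iota=0$, or $w\le\beta$ and $\iota<1$.** Let $\mu_{t,j}=\xi_jt^\delta$ and $\widehat\Gamma_t=\hat s_t=0$. Let $v_{t,j}=\xi_jt^\delta$ if $\delta<1$, and $v_{t,j}=\xi_j(1-\xi_j)t$ if $\delta=1$.

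**Case (III): $w\le\beta$ and $\iota=1$.** Let $\widehat\Gamma_t=\hat s_t=0$. If $w<\beta$, let $\mu_{t,j}=v_{t,j}=\frac{w\beta}{\beta-w}\ln t$. If $w=\beta$, let $v_{t,j}=\frac{w^2}2\ln^2t$ and $\mu_{t,j}=v_{t,j}+\frac{wW}\ell\ln t$.

**Case (IV): $\beta=0$ and $\iota>0$.** No clock is needed. Let
$$\mu_{t,j}=Wt^wu_t^{-1},\qquad\widehat\Gamma_t=-Wt^wu_t^{-2}B_0(u_t),\qquad\hat s_t=Wt^wu_t^{-3/2}.$$

In cases (I)–(III), put $\Gamma_{t,j}=G_p^{(j)}(v_{t,j})$ and $s_{t,j}^2=\phi_p(v_{t,j})$. In case (IV), put $\Gamma_{t,j}=s_{t,j}=0$. Finally, let $\rho_{t,j}^2=s_{t,j}^2+\hat s_t^2$.

**Theorem 5.1 (Fluctuations in every regime).** *There are real random variables $\xi_j$, determined by the trajectory of the model, such that for every dish $j$*
$$K_{t,j}=\mu_{t,j}+\Gamma_{t,j}+\widehat\Gamma_t+o(\rho_{t,j})\quad\text{a.s.}\tag{5.2}$$
*We have $\xi_j>0$ in case (II), and in case (I) with $q<1$. We have $\xi_j<1$ if $\delta=1$.*

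*For each $k$, the variables $\widehat\Gamma_t/\hat s_t,\ \Gamma_{t,1}/s_{t,1},\dots,\Gamma_{t,k}/s_{t,k}$ converge jointly and stably to independent standard Gaussians; components with zero scale are omitted. Moreover,*
$$\frac{K_{t,j}-\mu_{t,j}}{\rho_{t,j}}\xrightarrow{\text{stably}}\mathcal N(0,1),\qquad\limsup_t\ \pm\frac{K_{t,j}-\mu_{t,j}}{\rho_{t,j}\sqrt{2L_t}}=1\quad\text{a.s.}$$
*Here $L_t=\ln\ln t$ in case (II), and in case (I) with $\delta\ne\nu$. Otherwise $L_t=\ln\ln\ln t$.*

**Remark 5.1 (Comparison with [ACG]).** Under (1.1), $\xi_j$ is the variable $K^*_{\infty,j}$ of [ACG], and our CLT reduces to the stable CLT of their Theorem 5.4. The exception is the point $w=1$, $\iota=0$. There $P_{t,j}$ does not vanish, and the variance stated in that theorem needs the factor $1-\xi_j$.

Set $\iota_*=\min\{1,(w+\beta)/(2w)\}$. Note that $\iota<\iota_*$ if and only if $2\delta>a$.

**Theorem 5.2 (Leadership and rate of synchronization).**

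*(a) Let $\iota<\iota_*$. For all $i\neq j$, the ratio $(K_{t,i}-K_{t,j})/t^\delta$ converges a.s. to a finite non-zero limit $\Delta_{ij}$. Almost surely, one dish is the unique most popular dish at all large times.*

*(b) Let $\iota\ge\iota_*$. For all $i\ne j$, $\limsup_t(K_{t,i}-K_{t,j})=+\infty$ a.s. In particular, no dish stays the most popular.*

*(c) In case (I), for all $i\ne j$,*
$$\frac{K_{t,i}-K_{t,j}-\mathbf 1_{\{\iota<\iota_*\}}\Delta_{ij}t^\delta}{\sqrt{s_{t,i}^2+s_{t,j}^2}}\xrightarrow{\text{stably}}\mathcal N(0,1).$$

Suppose $0<\beta/w<\iota$, so that $K_{t,i}/K_{t,j}\to1$. The exact rate of this synchronization is $t^{-(\iota w-\beta)}$ for $\iota<\iota_*$. For $\iota>\iota_*$ it is $t^{-\gamma/2}$ in distribution, so stronger interaction no longer improves the exponent.

The last result describes dishes whose index grows with $t$. Let $g_q(x)=q\int_x^1y^{q-2}\,dy$.

**Theorem 5.3 (Popularity profile).** *In case (I), for every $x_0\in(0,1)$,*
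$$\max_{x_0D_t\le j\le D_t}\big|K_{t,j}/\overline K_t-g_q(j/D_t)\big|\xrightarrow{a.s.}0.$$
*Hence the empirical law of $(K_{t,j}/\overline K_t)_{j\le D_t}$ converges weakly, almost surely, to the law on $[0,\infty)$ with tail*
$$\Big(1+\frac{1-q}q\,y\Big)_+^{-1/(1-q)}\quad\text{if }q\ne1,\qquad e^{-y}\quad\text{if }q=1.$$

Thus low, critical and high interaction correspond to a power tail, an exponential law and a bounded support.

### 5.2. Proofs

*Proof of Theorem 5.1.* By (C1) and (3.1), $K_{t,j}\sim A_{t,j}$. Lemma B.1 and (C1) then give $M_{t,j}=O(t^{a/2+})$. Also $A_{t+1,j}-A_{t,j}\ge(\delta+o(1))A_{t,j}/t$, so
$$\liminf_t\ \ln K_{t,j}/\ln t\ge\delta.\tag{5.3}$$

*Step 1 (First order with a rate, cases (I) and (II)).* In case (I) we have $\gamma-\delta=\beta(q-1)$. A direct computation gives
$$\mathcal A_\delta f(t)=\iota w\frac W\ell\int_1^ts^{\gamma-1}ds+\text{const}.\tag{5.4}$$
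In case (II) put $f=0$; here $a=\delta>0$ and $\iota I\overline K=O(t^{0+})$.

In both cases, (3.4) and (5.1) give $\mathcal A_\delta(K_j-f)=O(t^{a-})$. By Lemma A.1,
$$K_{t,j}=f_t+c_jt^\delta+O(t^{a-}).\tag{5.5}$$
In case (II), and in case (I) with $q<1$, this reads $K_{t,j}=c_jt^\delta+O(t^{\delta-})$. Then (5.3) forces $c_j>0$, and we put $\xi_j=c_j$. If $\delta=1$, then $\xi_j<1$ by Lemma B.2.

*Step 2 (The clock, cases (I) and (II)).* If $a<1$, then $P_{n,j}^2=O(n^{2a-2+})$, and so $\sum_{n<t}P_{n,j}^2=O(t^{a-})$. Lemma 3.1 gives $\sigma_{t,j}=K_{t,j}+O(t^{a-})$. If $a=1$, then $\delta=1$ and $P_{t,j}=\xi_j+O(t^{0-})$, so $\sigma_{t,j}=v_{t,j}+O(t^{1-})$.

By (5.5), condition (i) of Lemma A.2 holds with $d=\delta$ and $r=a$, except in case (I) with $q=1$. There $p=1$ and condition (ii) holds. Therefore
$$\mathcal A_\delta^{-1}\big[B_j(\sigma_{\cdot,j})\big](t)=c_j't^\delta+\Gamma_{t,j}+o(\sqrt{v_{t,j}}).\tag{5.6}$$

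*Step 3 (Expansion, cases (I) and (II)).* In case (II), (5.2) follows from (5.1), (5.6) and Lemma A.1. The coefficient of $t^\delta$ is $\xi_j$ by Step 1.

In case (I), use (2.2) and the identity $w-2\beta+\beta(2-q)=\delta$ to get
$$t\,\frac{d}{dt}\widehat\Gamma_t=\delta\widehat\Gamma_t-\iota w\,Wt^wu_t^{-2}B_0(u_t).$$
Integrate this against $dt/t$, and combine it with (3.4), (5.1) and (5.4). Since $\nu\ge\kappa$ and $\nu>0$, we obtain
$$\mathcal A_\delta(K_j-f-\widehat\Gamma)(t)=B_j(\sigma_{t,j})+O(t^{\nu-}).$$
By (5.6) and Lemma A.1,
$$K_{t,j}=f_t+c_j''t^\delta+\Gamma_{t,j}+\widehat\Gamma_t+o(\sqrt{v_{t,j}})+O(t^{\nu-}).$$
The scale $\rho_{t,j}$ is at least of order $t^\nu$, so both errors are $o(\rho_{t,j})$.

If $\delta=\nu$, then $p=\frac12$ or $q=\frac32$, because $\kappa-\delta=\beta(q-\frac32)$. In that case $\rho_{t,j}$ has order $t^\nu\sqrt{\ln t}$. So $c_j''t^\delta=o(\rho_{t,j})$ whenever $\delta\le\nu$, and we may put $\xi_j=0$. If $\delta>\nu$, we put $\xi_j=c_j''=\lim_tt^{-\delta}(K_{t,j}-f_t)$. This agrees with Step 1 when $q<1$.

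*Step 4 (Case (III)).* Here $a=\delta=0$. By (3.4), $A_{t,j}=\mu_{t,j}+O(1)$ and $\sum_nP_{n,j}^2<\infty$. Hence $\sigma_{t,j}=v_{t,j}+O(v_{t,j}^{2/3})$. By (C4), $M_{t,j}=B_j(v_{t,j})+o(\sqrt{v_{t,j}})$, which gives (5.2).

*Step 5 (Case (IV)).* For $t\ge2$ let $k(t)=Wt^w[u_t^{-1}-u_t^{-2}B_0(u_t)]$, and let $k=0$ on $[1,2)$. We claim that
$$w\,Ik(t)=k(t)+O\big(t^w(\ln t)^{-3/2-}\big).$$
The range $s\le t(\ln t)^{-2/w}$ contributes $O(t^w\ln^{-2}t)$ to the integral. On the remaining range, $u_s=u_t+O(\ln\ln t)$. By (C4), the square bracket at $s$ then differs from its value at $t$ by $O(u_t^{-3/2-})$, uniformly in $s$. The integral of $ws^{w-1}$ over this range is $t^w(1-\ln^{-2}t)$. This proves the claim.

Since $\iota w+\delta=w$, relations (3.4) and (5.1) give $\mathcal A_\delta(K_j-k)=O(t^w(\ln t)^{-3/2-})$. As $\delta<w$, Lemma A.1 gives the same bound for $K_j-k$. This is (5.2).

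*Step 6 (Limit theorems).* The joint convergence is Lemma A.3(a). The CLT follows, because $s_{t,j}/\rho_{t,j}$ and $\hat s_t/\rho_{t,j}$ converge a.s.

For the iterated logarithm, suppose first that $s_{t,j}^2$ and $\hat s_t^2$ have different orders. Then they differ at least by a factor of order $\ln t$. By Lemma A.3(b) and (c), the smaller noise is a.s. $o(\rho_{t,j})$, and the larger one has the stated upper limits.

Suppose now that they have the same order. Then we are in case (I), with $a=2\kappa$ and $q\ne1$. Both clocks are pure powers, and $p=\frac12$ if and only if $q=\frac32$. So Lemma A.3(c) applies to the sum.

Finally, $\mu_{t,j}-\mu_{\lfloor t\rfloor,j}=O(1)$, so we may restrict to integer $t$. ∎

For the other two proofs, set
$$z_t=\prod_{n=1}^{t-1}\Big(1+\frac\delta{\theta+n}\Big),\qquad\Phi_t=\sum_{n=1}^{t-1}\frac{\iota w\overline K_n}{(\theta+n)z_{n+1}},\qquad U_{t,j}=\sum_{\tau_j\le n<t}\frac{X_{n+1,j}-P_{n,j}}{z_{n+1}}.$$
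Then $z_t/t^\delta$ has a finite positive limit. By (2.4), for $t\ge\tau_j$,
$$Y_{t,j}:=\frac{K_{t,j}}{z_t}-\Phi_t=\frac1{z_{\tau_j}}-\Phi_{\tau_j}+U_{t,j}.\tag{5.7}$$

*Proof of Theorem 5.2.* By Theorem 5.1 and (3.4), $P_{t,j}(1-P_{t,j})/\pi_t$ has a finite positive limit a.s., where $\pi_t=t^{a-1}\ln^bt$. Here $b=1$ in case (I) with $q=1$ and in case (III) with $w=\beta$; $b=-1$ in case (IV); and $b=0$ otherwise. Thus $\sum_t\pi_t/z_{t+1}^2$ is finite if and only if $2\delta>a$.

Fix $i\ne j$ and put $Q_t=U_{t,i}-U_{t,j}$. The increment of this martingale at step $n+1$ is bounded by $2/z_{n+1}$. By conditional independence, its conditional variance is $e_n/z_{n+1}^2$, where $e_n/\pi_n$ has a finite positive limit. By (5.7),
$$(K_{t,i}-K_{t,j})/z_t=Q_t+c_{ij}\qquad\text{for }t\ge\max\{\tau_i,\tau_j\},$$
where $c_{ij}$ is known at time $\max\{\tau_i,\tau_j\}$. So (C1) gives (b) and the convergence in (a). In Steps 1 and 2, assume $2\delta>a$.

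*Step 1 (The limit is not zero).* We bound conditional probabilities and then use Lévy's zero-one law, as is done with a conditional CLT in [Z]. Fix an integer $k\geq2$, and let $E_k=\{1/k<\lim_ne_n/\pi_n<k\}$. Define
$$\zeta_t=\inf\{n\ge t:e_n/\pi_n\notin[1/k,k]\},\qquad Q'=Q_{\zeta_t}-Q_t,\qquad\omega_t^2=\sum_{n\ge t}\pi_n/z_{n+1}^2.$$
The events $\{\zeta_t=\infty\}$ increase to a set containing $E_k$. Hence $P(\zeta_t=\infty\mid\mathcal F_t)\to1$ a.s. on $E_k$. We have
$$E[Q'\mid\mathcal F_t]=0,\qquad E[Q'^2\mid\mathcal F_t]\ge k^{-1}\omega_t^2\,P(\zeta_t=\infty\mid\mathcal F_t).$$
Moreover, $\omega_t^2z_t^2$ has the order of $t\pi_t$, which diverges because $a\ge\delta>0$. Rosenthal's inequality gives
$$E[Q'^4\mid\mathcal F_t]\le C(k^2\omega_t^4+k\omega_t^2z_t^{-2})\le C_k\omega_t^4.$$

By Hölder's inequality, a non-zero centered variable $X$ takes each sign with probability at least $(EX^2)^2/(4EX^4)$. So, on $E_k$ and for large $t$, every atom of the conditional law of $Q'$ has mass at most $1-c_k$, with a constant $c_k>0$. Therefore
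$$\limsup_tP(Q_\infty+c_{ij}=0\mid\mathcal F_t)\le1-c_k\quad\text{a.s. on }E_k.$$
By Lévy's zero-one law, $Q_\infty+c_{ij}\ne0$ a.s. on $E_k$. The union of the events $E_k$ has probability one.

*Step 2 (Only finitely many dishes compete).* Choose $0<\epsilon<\delta-a/2$. We have $j\le D_{\tau_j}=O(\tau_j)$. By Lemma B.1, almost surely, for all large $j$,
$$\langle U_{\cdot,j}\rangle_\infty\le\sum_{n\ge\tau_j}\frac{\max_lP_{n,l}}{z_{n+1}^2}\le j^{-2\epsilon}\qquad\text{and}\qquad z_{\tau_j}\ge j^\epsilon.\tag{5.8}$$
Apply (C2) to the martingale $U_{t,j}\mathbf 1_{\{z_{\tau_j}\ge j^\epsilon\}}$. For $x>0$, the probability that (5.8) holds and $\sup_t|U_{t,j}|>x$ is at most
$$2\exp\Big(-\frac{x^2}{2(j^{-2\epsilon}+xj^{-\epsilon})}\Big).$$
This is summable in $j$. Hence $\sup_t|U_{t,j}|\to0$ a.s. as $j\to\infty$. By (5.7),
$$\limsup_j\ \sup_{t\ge\tau_j}Y_{t,j}\le-\Phi_\infty\in[-\infty,0].$$

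By (C1), each $Y_{t,j}$ has a finite limit $Y_{\infty,j}$. We claim that $Y_{\infty,1}>-\Phi_\infty$. This is clear if $\Phi_\infty=\infty$. Otherwise $Y_{\infty,1}+\Phi_\infty=\lim_tK_{t,1}/z_t$, which is positive by Theorem 5.1.

So there are finite random $j_0$ and $t_0$ such that $K_{t,1}>K_{t,j}$ for all $j>j_0$ and $t\ge t_0$. By Step 1, the limits $Y_{\infty,1},\dots,Y_{\infty,j_0}$ are distinct. The largest one identifies the permanent leader. This proves (a).

*Step 3 (Proof of (c)).* Subtracting two copies of (5.1) gives
$$\mathcal A_\delta(K_i-K_j)(t)=B_i(\sigma_{t,i})-B_j(\sigma_{t,j})+O(1).$$
By (5.6) and Lemma A.1, $K_{t,i}-K_{t,j}=ct^\delta+\Gamma_{t,i}-\Gamma_{t,j}+o(s_{t,i}+s_{t,j})$. If $2\delta>a$, then $c=\Delta_{ij}$. Otherwise $t^\delta=o(s_{t,j})$. The joint convergence in Theorem 5.1 concludes the proof. ∎

*Proof of Theorem 5.3.* All estimates are uniform in $x_0D_t\le j\le D_t$. From $D_{\tau_j-1}<j\le D_{\tau_j}$ and (3.2), we get $(\tau_j/t)^\beta=j/D_t+o(1)$. In particular, $t/\tau_j=O(1)$.

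By Lemma B.1 and (3.4), for $\tau_j\le s\le t$,
$$K_{s,j}\le O(t^\gamma)+2\sum_{\tau_j\le n<s}K_{n,j}/n.$$
Gronwall's inequality gives $K_{t,j}=O(t^\gamma)$, and so $A_{t,j}=O(t^\gamma)$. Lemma B.1, with $\eta$ arbitrarily small, now gives $\max_{s\le t}|M_{s,j}|=o(t^\gamma)$. Summation by parts gives
$$z_t|U_{t,j}|\le2(z_t/z_{\tau_j})\max_{s\le t}|M_{s,j}|=o(t^\gamma).$$
By (5.7) and $\overline K_t\sim(W/\ell)t^\gamma$,
$$\frac{K_{t,j}}{\overline K_t}=\frac{z_t(\Phi_t-\Phi_{\tau_j})}{\overline K_t}+o(1)=\iota w\int_{\tau_j/t}^1y^{\gamma-\delta-1}dy+o(1)=g_q(j/D_t)+o(1).$$
The last equality uses the substitution $x=y^\beta$. Letting $x_0\downarrow0$, we see that the empirical law converges to the image under $g_q$ of the uniform law on $(0,1)$. Inverting $g_q$ gives the stated tail. ∎

## 6. Final remarks and possible extensions

Theorem 5.1 matters for inference. Where the common noise dominates, averaging the popularities of finitely many fixed dishes does not reduce the Gaussian error. Taking differences removes that noise.

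In some regimes, [ACG] also prove almost sure conditional convergence. We have not addressed that mode of convergence. Also open are the law of $W$, the index of the current leader when $\iota\ge\iota_*$, and interactions that are not of mean-field type.

## Appendix A. General results for some recursive dynamics

The operator $\mathcal A_d$ is a linear bijection on the locally bounded measurable functions on $[1,\infty)$. Its inverse preserves order and is given by
$$\mathcal A_d^{-1}y(t)=y(t)+d\,t^d\int_1^ts^{-d-1}y(s)\,ds.\tag{A.1}$$
Indeed, if $y=\mathcal A_dx$, then $X=Ix$ solves $tX'=y+dX$ almost everywhere, with $X(1)=0$.

**Lemma A.1.** *Let $r>0$ and $b\in\mathbb R$. If $r\ne d$ and $\mathcal A_dx=O(t^r\ln^bt)$, then $x=ct^d+O(t^r\ln^bt)$ for some $c$. For every $r>0$, the same implication holds with the errors $O(t^{r+})$, and with the errors $O(t^{r-})$.*

*Proof.* If $r>d$, bound the integral in (A.1) directly and take $c=0$. If $r<d$, write it as $\int_1^\infty-\int_t^\infty$. The last claims follow by slightly changing $r$. ∎

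**Lemma A.2.** *Let $B$ be a standard Brownian motion, $d\ge0$, $r>0$ and $p=d/r$. Let $v(t)=Ct^r\ln^bt$, where $C>0$ is any random variable. Let $\sigma\ge0$ be a process with locally bounded measurable paths. Assume one of the following:*

*(i) $b=0$ and $\sigma(t)=v(t)+O(t^{r-})$;*

*(ii) $p\ne\frac12$ and $\sigma(t)/v(t)=1+O((\ln t)^{0-})$.*

*Then, for a real random variable $c$,*
$$\mathcal A_d^{-1}(B\circ\sigma)(t)=ct^d+G_p(v(t))+o(\sqrt{v(t)}).$$

*Proof.* The argument is pathwise. Let $g(t)=G_p(v(t))$ for $t\ge2$, and $g=0$ on $[1,2)$. By (2.2) and a change of variables,
$$\mathcal A_dg(t)=B(v(t))+pb\int_2^t\frac{g(s)}{s\ln s}\,ds+O(1).$$
Under (i), (C4) gives $B\circ\sigma-\mathcal A_dg=O(t^{r/2-})$. Under (ii), Lemma A.3(b) gives $g=O(\sqrt{v\ln\ln t})$. Together with (C4), this gives $B\circ\sigma-\mathcal A_dg=O(\sqrt v\,(\ln t)^{0-})$, and here $r/2\ne d$. In both cases Lemma A.1 concludes the proof. ∎

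**Lemma A.3 (Random clocks).** *Let $F_1,\dots,F_k$ be processes of the form $G_p$ or $J_q$, built from independent Brownian motions $B_1,\dots,B_k$. Let $\chi_i$ be the corresponding function $\phi_p$ or $\psi_q$. Let $v_i=C_i\bar v_i$, where the $C_i>0$ are arbitrary random variables and the $\bar v_i(t)\to\infty$ are deterministic and continuous. Put $y_i(t)=F_i(v_i(t))/\sqrt{\chi_i(v_i(t))}$.*

*(a) The vector $(y_i(t))_{i\le k}$ converges stably to a standard Gaussian vector.*

*(b) If $F_i$ is not resonant, then $\limsup_t\pm y_i(t)/\sqrt{2\ln\ln v_i(t)}=1$ a.s.*

*(c) Suppose $\bar v_i(t)=t^{r_i}$, and that either none or all of the $F_i$ are resonant. Let $L_t=\ln\ln t$ in the first case and $L_t=\ln\ln\ln t$ in the second. For every random unit vector $(x_i)$,*
$$\limsup_t\frac{\sum_ix_iy_i(t)}{\sqrt{2L_t}}=1\quad\text{a.s.}$$

*Proof.* Suppose $F_i$ is not resonant. By its definition, and Fubini's theorem for $J_q$,
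$$\Theta_i(s):=\frac{F_i(e^s)}{\sqrt{\chi_i(e^s)}}=\int_0^\infty e^{-s/2}k_i(e^{-s}v)\,dB_i(v),\qquad\|k_i\|_{L^2}=1.$$
The integrands tend weakly to zero in $L^2$ as $s\to\infty$. So $\Theta_i$ is a continuous stationary Gaussian process whose covariance tends to zero, and (C5) gives (b). Also, the covariance of $\Theta_i(s)$ with each fixed $B_i(u)$ tends to zero.

Suppose $F_i$ is resonant. The process $\widetilde B_i(s)=\int_1^{e^s}v^{-1/2}dB_i(v)$ is a standard Brownian motion. By (2.3) and (C4),
$$y_i(t)=\widetilde B_i(\ln\bar v_i(t))\big/\sqrt{\ln\bar v_i(t)}+o(1).\tag{A.2}$$
The main term does not involve $C_i$, and its covariance with each fixed $B_i(u)$ tends to zero. We replace $y_i$ by this term.

*Proof of (a).* For deterministic $C_i$, the vector $(y_i(t))$ is standard Gaussian. By the covariance limits, it is asymptotically independent of any finite set of values of the $B_i$. Bounded functions of such sets are dense in $L^1(\sigma(B_1,\dots,B_k))$. Conditioning an arbitrary event on $B_1,\dots,B_k$ then gives stable convergence. The result extends at once to $C_i$ with countably many values.

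In general, round $\ln C_i$ to a multiple of $\eta\in(0,1)$. On $\{|\ln C_i|\le R\}$, the resulting error is at most the $\eta$-modulus of continuity of $\Theta_i$ on a deterministic interval of length $2R+2$. The law of this modulus does not depend on $t$, and the modulus tends to zero with $\eta$. Let $\eta\to0$ and then $R\to\infty$.

*Proof of (c).* In the resonant case, the processes $\widetilde B_i(r_is)/\sqrt{r_i}$ are independent Brownian motions. By (A.2) and the classical law of the iterated logarithm, the claim holds for a countable dense set of unit vectors. It therefore holds simultaneously for all of them.

In the other case, apply (C5) to $\sum_ix_i\Theta_i(r_is+c_i)$, with $s=\ln t$, for a countable dense set of deterministic $(x_i,c_i)_i$. The Borell–TIS inequality on unit intervals and the Borel–Cantelli lemma give
$$\limsup_{s\to\infty}\ \sup_{|h|\le\eta}\frac{|\Theta_i(s+h)-\Theta_i(s)|}{\sqrt{2\ln s}}\le\sup_{|h|\le\eta}\|\Theta_i(h)-\Theta_i(0)\|_{L^2}\quad\text{a.s.}$$
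The right side tends to zero with $\eta$. So, almost surely, the claim holds simultaneously for all $(x_i,c_i)_i$. Take $c_i=\ln C_i$. ∎

## Appendix B. Technical results related to the model

Put $K^{\max}_t=\max_{j\le D_t}K_{t,j}$, with value zero if $D_t=0$. By (2.4), $\max_jP_{t,j}\le K_t^{\max}/t$.

**Lemma B.1.** *For each $\eta\in(0,1)$ there is a finite random $C_\eta$ such that*
$$|M_{t,j}|\le\eta A_{t,j}+C_\eta\ln(t+1)\qquad\text{for all }t\ge1\text{ and }1\le j\le D_t.$$
*Moreover, $K_t^{\max}=O(t^{a+})$. If $\beta=0$ and $\iota>0$, then $K_t^{\max}=O(t^w/\ln t)$.*

*Proof.* We have $e^x-1-x\le x^2$ for $|x|\le1$. Hence the processes $\exp(\pm\eta M_{t,j}-\eta^2A_{t,j})$ are supermartingales. By the maximal inequality, $\Xi_j=\sup_t(|M_{t,j}|-\eta A_{t,j})$ satisfies $P(\Xi_j>x)\le2e^{-\eta x}$. So each $\Xi_j$ is finite, and $\Xi_j=O(\ln j)$ by the Borel–Cantelli lemma. Since $D_t=O(t)$, the first claim follows.

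By this bound, (3.1) and (2.1),
$$\mathcal A_{(1+\eta)\delta}K^{\max}\le2I\overline K+O(t^{0+}).$$
By (3.4), $I\overline K=O(t^{a+})$. Apply the order-preserving map (A.1), and let $\eta\downarrow0$, to get the second claim. If $\beta=0$ and $\iota>0$, then $I\overline K=O(t^w/\ln t)$. Choosing $\eta$ with $(1+\eta)\delta<w$ gives the last claim. ∎

**Lemma B.2.** *Let $\delta=1$. Then each $P_{t,j}$ converges a.s. to a limit in $(0,1)$, and $R_t=R_\infty+O(t^{-1/4})$ for a finite $R_\infty$. If $\beta<1$, then $R_\infty<W$.*

*Proof.* Here $P_{t,j}=K_{t,j}/(\theta+t)$. Given $\tau_j$, this is the proportion of one color in a Pólya urn. Its limit has law Beta$(1,\theta+\tau_j-1)$.

For $j\le D_t$ we have $P_{t+1,j}-P_{t,j}=(X_{t+1,j}-P_{t,j})/(\theta+t+1)$. A new dish has $P_{t+1,j}=1/(\theta+t+1)$. So $R_{t+1}-R_t$ is the sum of two terms:

- the martingale difference $2\sum_{j\le D_t}P_{t,j}(P_{t+1,j}-P_{t,j})$, with conditional variance at most $4S_t/t^2$;
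- a non-negative term with conditional mean at most $(S_t+\lambda_t)/t^2$.

By Lemma 3.2, $S_t=O(\ln t)$. Hence $\sum_tt^{1/4}(R_{t+1}-R_t)$ converges a.s., and summation by parts gives the rate. If $\beta<1$, then
$$W-R_\infty=\lim_t(S_t-R_t)\ge\lim_tP_{t,1}(1-P_{t,1})>0.\qquad∎$$

## Appendix C. Useful recalls

In (C1) and (C2), $M$ is a square-integrable martingale with $M_0=0$ and predictable variation $\langle M\rangle$.

**(C1)** [N, Chapter VII; HH, Chapter 2]. The martingale converges a.s. on $\{\langle M\rangle_\infty<\infty\}$. On the complement, $M_t=O(\langle M\rangle_t^{1/2+})$. If the increments are uniformly bounded, then $\limsup_t\pm M_t=+\infty$ a.s. on the complement. Rosenthal's inequality states that
$$E\sup_tM_t^4\le C\Big(E\langle M\rangle_\infty^2+\sum_tE(M_{t+1}-M_t)^4\Big).$$

**(C2)** [F2]. If the increments are bounded in absolute value by $c$, then for $x,y>0$
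$$P\big(\sup_t|M_t|>x,\ \langle M\rangle_\infty\le y\big)\le2\exp\Big(-\frac{x^2}{2(y+cx)}\Big).$$

**(C3)** [Bi, Section 37]. Let $X$ be centered, with finite fourth moment. There is a stopping time $T$ of a Brownian motion $B$ such that $B(T)$ has the law of $X$, $ET=EX^2$ and $ET^2\le4EX^4$. For a two-point law, $T$ is the exit time from the interval between the two points.

**(C4)** [CR, Theorem 1.2.1]. Let $0<b_T\le T$, with $b_T$ and $T/b_T$ eventually non-decreasing. Then a.s.
$$\sup_{u,v\le T,\ |u-v|\le b_T}|B(u)-B(v)|=O\Big(\sqrt{b_T\,(\ln(T/b_T)+\ln\ln T)}\Big).$$
We use it with $b_T=T^{1-\epsilon}$ and with $b_T=T/\ln^\epsilon T$.

**(C5)** [P, M]. Let $\Theta$ be a continuous centered stationary Gaussian process, with unit variance and covariance tending to zero. Then $\limsup_{s\to\infty}\Theta(s)/\sqrt{2\ln s}=1$ a.s.

**(C6)** Borell–TIS inequality [AT, Theorem 2.1.1]. Let $X$ be a continuous centered Gaussian process on a compact set, with maximal variance $\sigma^2$. Then $E\sup X<\infty$, and $P(\sup X>E\sup X+x)\le e^{-x^2/(2\sigma^2)}$ for $x>0$.
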